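# Blowing down arbitrary convergence actions onto geometrically finite ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda, Oguni and Yamagata determined when one geometrically finite convergence action of a group maps equivariantly onto another. We remove all finiteness assumptions on the source. A minimal non-elementary convergence action on $X$ maps equivariantly onto a geometrically finite action on $Y$ if and only if the loxodromic elements of $Y$ are uniformly loxodromic on $X$. For metrizable spaces, this holds if and only if there is an equivariant Borel map from the non-conical points of $X$ to the parabolic points of $Y$.

## 1. Introduction

Let $G$ be a discrete group. An action of $G$ on a compact Hausdorff space is a *convergence action* if it is properly discontinuous on triples of distinct points. A *convergence boundary* of $G$ is an infinite compact Hausdorff space with a minimal convergence action.

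An element is *loxodromic* if it has infinite order and exactly two fixed points. A point is *parabolic* if its stabilizer is infinite and contains no loxodromic element. These stabilizers are the *maximal parabolic subgroups*, and their infinite subgroups are called parabolic.

A convergence boundary is *geometrically finite* if $G$ acts cocompactly on pairs of distinct points. For metrizable spaces this is equivalent to the definition in [MOY], namely that every point is conical or bounded parabolic [T2, Theorem 1C], [G1]. These spaces are the Bowditch boundaries of relatively hyperbolic groups.

### Previous results

**Theorem** (Matsuda–Oguni–Yamagata [MOY, Theorem 1.1]). *Let $X$ and $Y$ be metrizable convergence boundaries of a countable group, both geometrically finite. If every parabolic subgroup for $X$ is parabolic for $Y$, then there is an equivariant continuous map $X\to Y$.*

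Gerasimov and Potyagailo [GP, Theorem C] removed countability and metrizability. They still assume that both actions are geometrically finite.

For sources that are not geometrically finite, maps onto $Y$ are known in particular cases, notably Floyd boundaries [G2]. De Souza [dS] constructs blow-ups of $Y$ and describes $X$ once a map $X\to Y$ is given. To my knowledge, no analogue of the theorem above was known for general $X$. The condition on parabolic subgroups is then insufficient (see §6).

### New results

**Theorem A.** *Let $X$ and $Y$ be convergence boundaries of a group $G$, with $Y$ geometrically finite. The following are equivalent.*

**(1)** *There is an equivariant continuous map $X\to Y$.*

**(2)** *There is a compact set $K$ of pairs of distinct points of $X$ with this property: every element loxodromic on $Y$ is loxodromic on $X$, and has a conjugate whose pair of fixed points in $X$ lies in $K$.*

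No countability or metrizability is assumed. If $X$ is geometrically finite, some compact $K$ meets every orbit of pairs. Condition (2) then only asks that loxodromics for $Y$ be loxodromic for $X$, which follows from the hypothesis on parabolic subgroups. So Theorem A contains both [MOY, Theorem 1.1] and [GP, Theorem C].

For metrizable $X$, let $N(X)$ be the set of non-conical points, and let $\Lambda_X(P)$ be the limit set of a subgroup $P$. Fix a compatible metric $d$ and, following C. Yang [Y], put
$$d_u(x,x')=\sup_{g\in G}d(gx,gx').$$
This is a $G$-invariant metric whose uniform structure does not depend on $d$. Define the *$\varepsilon$-stabilizer* of $x$ by
$$G_\varepsilon(x)=\langle\, g\in G : d_u(x,gx)<\varepsilon\,\rangle .$$

**Theorem B.** *If in addition $X$ and $Y$ are metrizable, then (1) and (2) are equivalent to each of the following.*

**(3)** *For every $x\in N(X)$ there is $\varepsilon>0$ such that no $g$ with $d_u(x,gx)<\varepsilon$ is loxodromic on $Y$.*

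**(4)** *There is $\varepsilon>0$ such that, for every $x\in N(X)$, the group $G_\varepsilon(x)$ lies in a parabolic subgroup for $Y$.*

**(5)** *Every $x\in N(X)$ lies in $\Lambda_X(P)$ for exactly one maximal parabolic subgroup $P$ for $Y$.*

**(6)** *There is an equivariant Borel map $N(X)\to N(Y)$.*

When $X$ is geometrically finite, $G_\varepsilon(x)$ is the stabilizer of $x$ for small $\varepsilon$, and (4) is exactly the hypothesis of [MOY]. Thus their theorem holds for every metrizable $X$ once stabilizers of parabolic points are replaced by $\varepsilon$-stabilizers of non-conical points.

A set of pairs of distinct points of $\partial\mathbb H^n$ is relatively compact exactly when the corresponding geodesics all meet one ball. Theorem A therefore gives the following.

**Corollary C.** *Let $G<\mathrm{Isom}(\mathbb H^n)$ be discrete and non-elementary, possibly geometrically infinite or infinitely generated. Suppose $G$ is hyperbolic relative to a finite family $\mathcal P$ of proper infinite subgroups. The limit set of $G$ maps continuously and equivariantly onto the Bowditch boundary $\partial(G,\mathcal P)$ if and only if both of the following hold:*

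- *every infinite-order element not conjugate into a member of $\mathcal P$ is a loxodromic isometry;*
- *one compact subset of $\mathbb H^n/G$ meets the closed geodesics of all these elements.*

### Method and credit

The main implication is (3)⇒(1). The proof in [MOY] compares two cusped spaces, but here $X$ has no cusped space. Instead we realize $X$ at infinity of a hyperbolic space, following Bowditch [B1] and Ding–Zalloum [DZ]. We show that the part of the convex hull far from the orbit can be labelled by parabolic points of $Y$ in a locally constant way. The map is then obtained from Gerasimov's divider property [G2] and the dyadic argument familiar from the Morse lemma.

Condition (2) is a relative version of the absence of escaping closed geodesics. For a single action, that condition characterizes geometric finiteness, by work of Bonahon [Bo], Kapovich–Liu [KL], Yang–Yang [YY] and C. Yang [Y]. The implication (2)⇒(3) and Step 1 of Proposition 4.3 have single-action counterparts in [YY] and [Y]. The completeness of $d_u$ is from [Y].

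## 2. Standard facts

Let $X$ be a convergence boundary. There is a unique compactification $\overline X=G\sqcup X$ of $G$ on which $G$ acts as a convergence group with limit set $X$ [G2, Proposition 8.3.1]. Points of $G$ are isolated in $\overline X$. If $X$ is metrizable, then $G$ is countable and $\overline X$ is metrizable, and we take $d$ to be a metric on $\overline X$. We write $g\to\infty$ when $g$ leaves every finite set.

For (F1)–(F3) see [T1] and [B2].

**(F1)** If a net in $G$ satisfies $g_i\to a\in X$ and $g_i^{-1}\to b\in X$, then $g_iz\to a$ uniformly for $z$ in compact subsets of $\overline X\setminus\{b\}$. If $a\ne b$, then $g_i$ is eventually loxodromic.

**(F2)** If $g$ has infinite order, the limits $g^\pm=\lim_{n\to\infty} g^{\pm n}$ exist in $\overline X$ and are the only fixed points of $g$. Loxodromic elements exist.

**(F3)** An element fixing one fixed point of a loxodromic element also fixes the other. The stabilizers of two distinct parabolic points have finite intersection.

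Now let the spaces be metrizable. A point $x$ is *conical* if there are $g_n\in G$ and $a\ne c$ such that $g_nx\to c$ and $g_nz\to a$ for all $z\neq x$. The first sentence of (F4) is a reformulation of this definition using (F1).

**(F4)** For $z\in\overline X$, we have $d(g,gz)\to0$ as $g\to\infty$ if and only if $z\in G\cup N(X)$. Fixed points of loxodromics are conical, and parabolic points are not [T2, Theorem 3A]. If $Y$ is geometrically finite, then $N(Y)$ is the set of parabolic points, and it is countable [T2], [G1].

**(F5)** Let $\pi:X\to Y$ be equivariant and continuous. The preimage of a conical point is a single conical point. The preimage of a bounded parabolic point with stabilizer $P$ is $\Lambda_X(P)$ [MOY, Lemma 2.3].

From now on $Y$ is geometrically finite. Fix a compact set $K_Y$ of pairs of distinct points of $Y$ that meets every orbit of such pairs.

In the metrizable case fix a metric $e$ on $\overline Y$. Since $K_Y$ is compact and $1$ is isolated in $\overline Y$, there is $\eta>0$ such that
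$$I(y,y')=\{g\in G: e(g^{-1}y,g^{-1}y')>\eta\}$$
is non-empty for all distinct $y,y'\in\overline Y$. We have $I(gy,gy')=gI(y,y')$ and $I(y,y)=\emptyset$. By (F4), the set $I(y,y')$ is finite when $y,y'\in G\cup N(Y)$.

## 3. From (1) to (3)

We prove the chains
$$(1)\Rightarrow(2)\Rightarrow(3),\qquad (1)\Rightarrow(4)\Rightarrow(3),\qquad (1)\Rightarrow(5)\Rightarrow(6)\Rightarrow(3).$$
The spaces are assumed metrizable except in (1)⇒(2). The map in (1) is denoted by $\pi$. It is surjective by minimality.

**(1)⇒(2).** Let $g$ be loxodromic on $Y$, and choose $x$ such that $g$ does not fix $\pi(x)$. Applying $\pi$ to $g^{\pm n}x$ and using (F1) and (F2) gives $\pi(g_X^\pm)=g_Y^\pm$. Hence $g$ is loxodromic on $X$, and $K=(\pi\times\pi)^{-1}(K_Y)$ has the required property.

**(2)⇒(3).** Choose $\varepsilon_0>0$ such that the pairs in $K$ are at distance at least $\varepsilon_0$. Suppose $x\in N(X)$ and $\varepsilon_n=d_u(x,g_nx)\to0$, where the $g_n$ are loxodromic on $Y$. Choose conjugates $k_n=c_ng_nc_n^{-1}$ whose fixed points in $X$ satisfy $d(k_n^-,k_n^+)\ge\varepsilon_0$.

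The point $c_nx$ is non-conical, so $k_n$ does not fix it. The sequence $k_n^jc_nx=c_ng_n^jx$, for $j\in\mathbb Z$, therefore runs from $k_n^-$ to $k_n^+$. Its steps have size at most $\varepsilon_n$. So it contains a point $z_n$ with
$$|d(z_n,k_n^-)-\varepsilon_0/2|\le\varepsilon_n,\qquad d(z_n,k_nz_n)\le\varepsilon_n .$$

Along a subsequence, the triples $t_n=(k_n^-,k_n^+,z_n)$ and $k_nt_n$ converge to the same triple of distinct points. By proper discontinuity, $k_n$ is constant along a further subsequence. This loxodromic element fixes three points, a contradiction.

**(1)⇒(4)⇒(3).** Choose $\varepsilon$ so that $d(x,x')<\varepsilon$ implies $e(\pi x,\pi x')\le\eta$. If $d_u(x,gx)<\varepsilon$, then $I(\pi x,g\pi x)=\emptyset$, so $g$ fixes $\pi(x)$. For $x\in N(X)$ the point $\pi(x)$ is parabolic by (F5). This proves (4), and (3) follows at once from (4).

**(1)⇒(5)⇒(6).** The first implication is immediate from (F5). Given (5), send $x$ to the point of $Y$ fixed by the unique $P$ with $x\in\Lambda_X(P)$. This map is equivariant. It is Borel because it has countably many fibres and each is closed in $N(X)$.

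**(6)⇒(3).** Let $\varphi$ be the Borel map and fix $x\in N(X)$.

The metric $d_u$ is complete. Indeed, a $d_u$-Cauchy sequence $x_n$ has a $d$-limit $z$, and $d_u(x_n,z)\le\liminf_m d_u(x_n,x_m)$. So the $d_u$-closure $Z$ of $Gx$ is a complete separable metric space on which $G$ acts by isometries.

For $z\in Z$ and $x'\in Gx$, (F4) gives $\limsup_{g\to\infty}d(g,gz)\le d_u(x',z)$. Hence $Z\subset N(X)$. Since $d\le d_u$, the map $\varphi$ is Borel on $(Z,d_u)$.

As $N(Y)$ is countable, Baire's theorem gives a fibre $\varphi^{-1}(p)$ that is comeagre in a non-empty open subset of $Z$. That open set meets $Gx$. After translating, we may assume that $\varphi^{-1}(p)$ is comeagre in a ball $B=\{z\in Z:d_u(z,x)<\varepsilon\}$.

If $d_u(x,gx)<\varepsilon$, then $B\cap gB$ is open and non-empty, and both $\varphi^{-1}(p)$ and $\varphi^{-1}(gp)$ are comeagre in it. Hence $gp=p$. Since $p$ is parabolic, $g$ is not loxodromic on $Y$. ∎

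## 4. From (3) to (1)

In this section $X$ and $Y$ are metrizable. Assuming (3), we show that the identity of $G$ extends continuously to a map $\overline X\to\overline Y$.

### 4.1. A hyperbolic model

In a metric space we write $|a-b|$ for distance and $(a\cdot b)_o=\frac12(|a-o|+|b-o|-|a-b|)$ for the Gromov product.

The next statement is a version of [DZ, Theorem 1.2]. A proof is included in the Appendix.

**Proposition 4.1.** *There is a geodesic Gromov hyperbolic space $W$ with an isometric $G$-action and a free orbit, identified with $G$, such that for all sequences $u_n,v_n$ in $G$,*
$$(u_n\cdot v_n)_1\to\infty\iff d(u_n,v_n)\to0\ \text{ and }\ d(u_n,X)\to0. \tag{M}$$

Write $|a|=|a-1|$. Taking $u_n=v_n$ in (M) shows that bounded subsets of $W$ contain only finitely many elements of $G$. We do not assume that $W$ is locally compact.

Extend the Gromov product to $W\cup\partial W$ in the usual way, as the infimum of lower limits (see [V, §5]). Fix $\delta\geq1$ large enough for the following standard estimates to hold for all $o\in W$.

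- **(H1)** $(a\cdot c)_o\ge\min\{(a\cdot b)_o,(b\cdot c)_o\}-\delta$ for $a,b,c\in W\cup\partial W$.
- **(H2)** If $a_n,b_n\in W$ converge to $a,b\in W\cup\partial W$, then $(a\cdot b)_o\le\liminf(a_n\cdot b_n)_o\le(a\cdot b)_o+\delta$.
- **(H3)** $(a\cdot b)_o\le\operatorname{dist}(o,[a,b])\le(a\cdot b)_o+\delta$ for every geodesic segment $[a,b]$.

By (M), the space $X$ is equivariantly identified with the set of limit points of $G$ in $\partial W$. By (H2), the equivalence (M) then holds for all sequences in $\overline X$.

Let $\mathcal C\subset W$ be the union of all geodesic segments with endpoints in $G$. Suppose $w$ lies on such a segment $[u,v]$. Then $(u\cdot v)_w=0$, so by (H1) one endpoint, say $v$, satisfies $(1\cdot v)_w\le\delta$. Equivalently:
$$\text{for every }w\in\mathcal C\text{ there is }v\in G\text{ with }(w\cdot v)_1\ge|w|-\delta. \tag{4.1}$$

For $w\in W$, $a,b\in W\cup X$ and $T\in\mathbb R$, define
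$$h(w)=\operatorname{dist}(w,G),\qquad D(a,b)=\inf_{g\in G}(a\cdot b)_g,\qquad S_T(a)=\{g\in G:D(a,ga)>T\}.$$
Thus $D(a,b)$ measures how far a geodesic from $a$ to $b$ stays from the orbit. We use four properties.

- **(D1)** $D$ is symmetric and $G$-invariant, and $D(a,c)\ge\min\{D(a,b),D(b,c)\}-\delta$.
- **(D2)** For $a,b\in W$ we have $D(a,b)\ge\frac12(h(a)+h(b)-|a-b|)$. In particular, if $|a|\le h(a)+t$ and $|b|\le h(b)+t$, then $D(a,b)\ge(a\cdot b)_1-t$.
- **(D3)** For sequences in $X$, we have $D(x_n,x_n')\to\infty$ if and only if $d_u(x_n,x_n')\to0$.
- **(D4)** $S_T(ga)=gS_T(a)g^{-1}$. If $D(a,b)>T+2\delta$, then $S_{T+2\delta}(a)\subset S_T(b)$.

Here (D1) follows from (H1), (D2) from the definitions, and (D3) from (M). For (D4), apply (D1) twice along the chain $b,a,ga,gb$.

### 4.2. Points far from the orbit

**Lemma 4.2.** *Let $w_n\in\mathcal C$ with $h(w_n)\to\infty$. After translating each $w_n$ by an element of $G$ and passing to a subsequence, there is $x\in N(X)$ such that $D(w_n,x)\to\infty$ and $S_T(x)$ is infinite for every $T$.*

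*Proof.* Translate so that $|w_n|=h(w_n)$, and choose $v_n$ for $w_n$ as in (4.1). Then $|v_n|\to\infty$, so along a subsequence $v_n\to x\in X$. By (H1), $(w_n\cdot x)_1\to\infty$.

For every $g\in G$ and every $m$ we have $|w_m-g|\ge|w_m|$. Hence
$$(w_n\cdot w_m)_g\ge(w_n\cdot w_m)_1,\qquad (1\cdot w_m)_g\ge|g|/2 .$$
Letting $m\to\infty$ and using (H2), we get
$$D(w_n,x)\ge(w_n\cdot x)_1-\delta,\qquad (g^{-1}\cdot g^{-1}x)_1\ge|g|/2-\delta .$$
The first inequality gives $D(w_n,x)\to\infty$. The second gives $x\in N(X)$, by (M) and (F4).

Now fix $R>0$, and consider only those $n$ for which $h(w_n)>R$ and $D(w_n,x)\ge R$. Let $z_n$ be the first point with $h(z_n)=R$ on a geodesic from $w_n$ to $v_n$. Choose $s_n\in G$ with $|z_n-s_n|=R$.

The segment $[w_n,z_n]$ stays at distance at least $R$ from $G$. So $D(w_n,z_n)\ge R-\delta$ by (H3), and $D(z_n,x)\ge R-2\delta$ by (D1). Moreover, (4.1) gives
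$$|z_n|\ge|v_n|-|v_n-w_n|\ge|w_n|-2\delta,$$
so $|s_n|\to\infty$.

Put $a_n=s_n^{-1}z_n$ and $x_n=s_n^{-1}x$. Then
$$|a_n|=h(a_n)=R,\qquad D(a_n,x_n)\ge R-2\delta .$$
By compactness of $X$ and (M), there is an infinite set of indices on which $(x_n\cdot x_m)_1\ge R$. For $n,m$ in this set we obtain, by (H1), (D2) and (D1) in turn,
$$(a_n\cdot a_m)_1\ge R-4\delta,\qquad D(a_n,a_m)\ge R-4\delta,\qquad D(x_n,x_m)\ge R-6\delta .$$

Thus $D(x,s_ns_m^{-1}x)\ge R-6\delta$. Fixing $m$ and varying $n$ shows that $S_T(x)$ is infinite for $T<R-6\delta$. Since $R$ was arbitrary, the lemma follows. ∎

### 4.3. Labelling by parabolic points

Put $\mathcal C_R=\{w\in\mathcal C:h(w)\ge R\}$. This set may be empty.

**Proposition 4.3.** *Assume (3). There are $R>0$ and an equivariant map $p:\mathcal C_R\to N(Y)$ such that*

*(i) $p(w)=p(w')$ whenever $|w-w'|\le1$;*

*(ii) $p$ takes only finitely many values on $\{w\in\mathcal C_R:|w|\le R+1\}$.*

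*Proof.* **Step 1.** *If $x$ is as in Lemma 4.2, then some $S_{T_0}(x)$ fixes a parabolic point of $Y$.*

By (3) and (D3), there is $T_0$ such that $S_{T_0-\delta}(x)$ contains no element loxodromic on $Y$. The set $S=S_{T_0}(x)$ is infinite and contains $1$. By (D1), $SS\subset S_{T_0-\delta}(x)$.

Choose distinct $g_n\in S$ with $g_n\to a$ and $g_n^{-1}\to b$ in $\overline Y$. For $f\in S$ we have $fg_n\to fa$ and $(fg_n)^{-1}\to b$. No $fg_n$ is loxodromic on $Y$, so $fa=b$ by (F1). Taking $f=1$ gives $a=b$. Hence $S$ fixes $a$.

Suppose a loxodromic element fixed $a$, and let $a'$ be its other fixed point. By (F3) every $g_n$ would fix $a'$, whereas $g_na'\to a$ by (F1). So $a$ is parabolic.

**Step 2.** *There is $T$ such that, for every $w\in\mathcal C_T$, the set $S_T(w)$ fixes a parabolic point of $Y$.*

Otherwise there are $w_n\in\mathcal C_n$ such that $S_n(w_n)$ fixes no parabolic point. This property is invariant under translation. Take $x$ from Lemma 4.2 and $T_0$ from Step 1. For large $n$ in the subsequence, (D4) gives
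$$S_n(w_n)\subset S_{T_0+2\delta}(w_n)\subset S_{T_0}(x),$$
a contradiction.

**Step 3.** *There is $R>T+5\delta+1$ such that $S_{T+2\delta}(w)$ is infinite for every $w\in\mathcal C_R$.*

Otherwise there are $w_n\in\mathcal C$ with $h(w_n)\to\infty$ and $S_{T+2\delta}(w_n)$ finite. Take $x$ from Lemma 4.2. By (D4), the set $S_{T+2\delta}(w_n)$ eventually contains the infinite set $S_{T+4\delta}(x)$, a contradiction.

**Step 4.** For $w\in\mathcal C_R$, let $p(w)$ be the parabolic point fixed by $S_T(w)$. It is unique by Step 3 and (F3), so $p$ is equivariant. For $w,w'\in\mathcal C_R$ we have
$$D(w,w')>T+2\delta\ \Longrightarrow\ p(w)=p(w'). \tag{4.2}$$
Indeed, by (D4) the infinite set $S_{T+2\delta}(w)$ then fixes both points.

If $|w-w'|\le1$, then $D(w,w')\ge R-\frac12$ by (D2). This proves (i).

For (ii), suppose that $w_n\in\mathcal C_R$ satisfy $|w_n|\le R+1$ and have pairwise distinct labels. By (4.1) choose $v_n\in G$ with $(w_n\cdot v_n)_1\ge R-\delta$. In particular $|v_n|\ge R-\delta$.

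Either two of the $v_n$ coincide, or a subsequence converges to a point of $X$. In both cases $(v_n\cdot v_m)_1\ge R-\delta$ for some $n\ne m$. Then $(w_n\cdot w_m)_1\ge R-3\delta$, and (D2) gives
$$D(w_n,w_m)\ge R-3\delta-1>T+2\delta .$$
This contradicts (4.2). ∎

### 4.4. Construction of the map

Define $\theta:\mathcal C\to\overline Y$ as follows. On $\mathcal C_R$ put $\theta=p$. If $h(w)<R$, let $\theta(w)$ be an element of $G$ nearest to $w$. Note that $\theta$ is the identity on $G$.

**Lemma 4.4.** *There is $c_1$ such that, for all $w,w'\in\mathcal C$ with $|w-w'|\le1$, every element of $I(\theta w,\theta w')$ lies within distance $c_1$ of $w$.*

*Proof.* If $w,w'\in\mathcal C_R$, the set is empty by Proposition 4.3(i). Otherwise, at the cost of increasing $c_1$ by $1$, we may assume $h(w)<R$.

Put $g=\theta(w)$. Then $g^{-1}\theta(w')$ is either an element of $G$ within distance $2R+1$ of $1$, or it equals $p(g^{-1}w')$ with $|g^{-1}w'|\le R+1$. By Proposition 4.3(ii), it lies in a fixed finite set $Q\subset G\cup N(Y)$. Hence
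$$I(\theta w,\theta w')\subset g\bigcup_{q\in Q}I(1,q).$$
The union is a fixed finite set, and $|g-w|<R$. ∎

**Lemma 4.5.** *There is $\kappa$ such that, for all $y,y',y''\in\overline Y$, every element of $I(y,y')$ lies within distance $\kappa$ of an element of $I(y,y'')\cup I(y'',y')$.*

*Proof.* The set of pairs $(a,b)\in\overline Y^2$ with $e(a,b)\ge\eta/2$ is compact. It is covered by the open sets $\{(a,b):f\in I(a,b)\}$, for $f\in G$. Choose a finite subcover, indexed by $F\subset G$, and put $\kappa=\max_{f\in F}|f|$.

Let $g\in I(y,y')$. By the triangle inequality and symmetry we may assume $e(g^{-1}y,g^{-1}y'')\ge\eta/2$. Then $gf\in I(y,y'')$ for some $f\in F$, and $|g-gf|\le\kappa$. ∎

**Lemma 4.6.** *There is $c_2$ such that $(u\cdot v)_g\le c_2$ for all $u,v\in G$ and all $g\in I(u,v)$.*

*Proof.* Let $\gamma$ be a unit-speed geodesic from $u$ to $v$, parametrized so that $\gamma(0)$ is a point of $\gamma$ nearest to $g$. Extend $\gamma$ by constants to $[-\infty,\infty]$. Put $y_i=\theta(\gamma(i))$ for $i\in\mathbb Z\cup\{\pm\infty\}$. Thus $g\in I(y_{-\infty},y_\infty)$.

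Given an element of $I(y_i,y_l)$ and $i<j<l$, Lemma 4.5 lets us move by at most $\kappa$ to an element of $I(y_i,y_j)$ or of $I(y_j,y_l)$. Call this *splitting at $j$*.

Start from $g$ and split at $0$. By symmetry, assume that we land in $I(y_0,y_\infty)$. Split successively at $1,2,4,\dots$ until we land in a bounded interval. This must happen, since $I(y_j,y_\infty)=\emptyset$ for large $j$. Counting all splittings so far, we reach either $[0,1]$ after two, or some $[2^k,2^{k+1}]$ after $k+3$. In the second case, $k$ further bisections lead to an interval of length one.

In either case there are $m\ge1$ and $g'\in I(y_{m-1},y_m)$ with
$$|g-g'|\le\kappa(2\log_2m+3).$$
Put $L=c_1+\kappa(2\log_2m+3)$. By Lemma 4.4,
$$|g-\gamma(0)|\le|g-\gamma(m-1)|\le L .$$

Since $I(y_{m-1},y_m)\ne\emptyset$, we have $\gamma(m-1)\ne\gamma(m)$. So $\gamma$ has unit speed on $[0,m-1]$, and
$$m-1=|\gamma(0)-\gamma(m-1)|\le 2L=2c_1+2\kappa(2\log_2m+3).$$
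This bounds $m$, and hence $L$, in terms of $c_1$ and $\kappa$ alone. Finally, $(u\cdot v)_g\le|g-\gamma(0)|\le L$ by (H3). ∎

**Proof of (3)⇒(1).** Let $u_n,v_n\in G$ both converge in $\overline X$ to $x\in X$. Suppose they converge in $\overline Y$ to distinct points $y,y'$, and pick $g\in I(y,y')$. Then $g\in I(u_n,v_n)$ for large $n$. Lemma 4.6 gives $(u_n\cdot v_n)_1\le c_2+|g|$, which contradicts (M).

By compactness of $\overline Y$, all sequences in $G$ converging to $x$ therefore converge in $\overline Y$ to one point $\pi(x)$. This point lies in $Y$, because such sequences leave every finite set. Since $G$ is dense in $\overline X$, the extension by limits $\mathrm{id}_G\cup\pi:\overline X\to\overline Y$ is continuous and equivariant. ∎

This proves Theorem B, and Theorem A for metrizable spaces.

## 5. Arbitrary groups and compacta

It remains to prove (2)⇒(1) in general. We reduce to the metrizable case.

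Assume (2). A continuous extension $\overline X\to\overline Y$ of $\mathrm{id}_G$ would give (1), so suppose there is none. Then two nets in $G$ converge to the same point of $X$ in $\overline X$, and to distinct points $y,y'$ in $\overline Y$.

For a map $\Phi$ into $\mathbb R^m$, write $\Phi[a,b]=\|\Phi(a)-\Phi(b)\|_\infty$. Choose a finite set $E_0$ of infinite-order elements whose fixed points include three distinct points of $X$ and three distinct points of $Y$. By Urysohn's lemma and compactness, there are continuous maps $\Psi:\overline X\to\mathbb R^k$ and $\Phi:\overline Y\to\mathbb R^m$ such that:

- each separates the three chosen points and has the indicator function of $\{1\}$ as a coordinate;
- $\Psi[\cdot,\cdot]>1$ on $K$;
- $\Phi[\cdot,\cdot]>1$ on $K_Y\cup\{(y,y')\}$.

Make the following choices.

**(a)** For each $n$, choose a finite set $F_n\subset G$ such that whenever $a,b\in Y$ and $\Phi[a,b]\ge1/n$, some $f\in F_n$ satisfies $\Phi[fa,fb]>1$. This is possible by compactness.

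**(b)** For each $g$ loxodromic on $Y$, choose $c(g)\in G$ with $\Psi[c(g)g_X^-,c(g)g_X^+]>1$. This is possible by (2).

**(c)** For each finite $E\subset G$ and each $n$, choose $u=u(E,n)$ and $v=v(E,n)$ in $G$ with $\Phi[u,v]>1$ and $\Psi[gu,gv]<1/n$ for all $g\in E$. The two nets supply these.

Closing up under these choices countably many times gives a countable subgroup $G'$ with the following properties. It contains $E_0$ and every $F_n$. It contains $c(g)$ whenever $g\in G'$ is loxodromic on $Y$. It contains $u(E,n)$ and $v(E,n)$ whenever $E\subset G'$.

Let $\overline{X'}$ be the image of the closure of $G'$ in $\overline X$ under the map
$$z\mapsto(\Psi(gz))_{g\in G'}\in(\mathbb R^k)^{G'} .$$
This is a compact metrizable $G'$-equivariant quotient of that closure, and $\Psi$ descends to it. Because of the indicator coordinate, $G'$ embeds in $\overline{X'}$ as a dense set of isolated points. The complement $X'=\overline{X'}\setminus G'$ is the image of $\Lambda_X(G')$.

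The convergence property passes to equivariant quotients, as one sees from (F1). The limit set $X'$ has at least three points. So $X'$ is a convergence boundary of $G'$, with compactification $\overline{X'}$. Define $Y'$ and $\overline{Y'}$ in the same way using $\Phi$.

By (a), every pair of distinct points of $Y'$ has a $G'$-translate in the compact set $\{\Phi[\cdot,\cdot]\ge1\}$. Hence $Y'$ is geometrically finite. By (F2), an element of $G'$ that is loxodromic on $Y'$ is loxodromic on $Y$. So (b) shows that $X'$ and $Y'$ satisfy (2), with the compact set $\{\Psi[\cdot,\cdot]\ge1\}$.

By §3 and §4, the identity of $G'$ extends to a continuous, hence uniformly continuous, map $\overline{X'}\to\overline{Y'}$. Let finite sets $E_1\subset E_2\subset\cdots$ exhaust $G'$. By (c), the distance between $u(E_n,n)$ and $v(E_n,n)$ tends to $0$ in $\overline{X'}$ but not in $\overline{Y'}$. This contradiction proves Theorem A. ∎

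## 6. Sharpness

**The set $K$ cannot be dropped from (2).** Let $Y$ be metrizable and geometrically finite. By [MOY, Corollary 1.5], there is a metrizable convergence boundary $X$ that is not geometrically finite but has the same parabolic subgroups as $Y$. It therefore has the same loxodromic elements. There is no equivariant continuous map $X\to Y$, since such a map would be a homeomorphism by [MOY, Proposition 2.5].

**"Borel" cannot be dropped from (6).** In the same example, let $G$ be torsion-free and let $Y$ have parabolic points. The stabilizer of each $x\in N(X)$ is trivial or parabolic, so it fixes a point of $N(Y)$. Choosing orbit representatives gives an equivariant map $N(X)\to N(Y)$, although (1) fails.

**Geometric finiteness of $Y$ is needed in both directions.** Let $Y$ be any metrizable convergence boundary that is not geometrically finite. By [Y, Theorem 1.1], it has loxodromic elements $g_n$ with $d_u(g_n^-,g_n^+)\to0$. So $X=Y$ satisfies (1) but not (2).

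Conversely, Baker and Riley [BR] found a free subgroup $F$ of rank three in a hyperbolic group, with no Cannon–Thurston map. Let $X=\partial F$, and let $Y$ be the limit set of $F$ in the boundary of the ambient group. Then (2)–(6) hold, since $X$ is geometrically finite and $N(X)=\emptyset$. Condition (1) fails, because an equivariant continuous map would be a Cannon–Thurston map by [MOY, Lemma 2.3(6)].

## Appendix. Proof of Proposition 4.1

This is the annulus construction of Bowditch [B1], as refined by Ding and Zalloum [DZ], carried out on $\overline X$.

**Annuli.** Scale $d$ so that $\operatorname{diam}X>2$, and put $r_n=2^{-n}$ for $n\ge1$. An *annulus* is a pair $A=(A^-,A^+)$ of disjoint subsets of $\overline X$ with $A^-\cup A^+\ne\overline X$. Put
$$\sigma(A)=\min\{\operatorname{diam}A^-,\operatorname{diam}A^+\}.$$
By (F1), $\sigma(gA)\to0$ as $g\to\infty$ for any pair $A$ of sets with disjoint closures.

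For $x\in X$ and $0<t\le r_n$, consider
$$A=(\overline X\setminus B(x,2r_n),\ B(x,t)),$$
where the balls are open. Its sides both meet $X$ and are at distance at least $r_n$. For $t=r_n$, all but finitely many $g$ satisfy $\sigma(gA)<r_n$. By shrinking $t$, we can arrange this for all $g$. Since $x$ is not isolated, we can also arrange that $A$ is an annulus.

Choose a finite family $\mathcal A_n$ of such annuli whose positive sides cover $X$. Let $\mathcal A$ consist of all translates of members of $\bigcup_n\mathcal A_n$, together with their reverses $(A^+,A^-)$. Then:

- **(A1)** For each $s>0$, only finitely many $A\in\mathcal A$ have $\sigma(A)\ge s$.
- **(A2)** No $A,B\in\mathcal A$ *cross*, that is, have all four intersections $A^\pm\cap B^\pm$ non-empty.

Property (A1) is immediate from the construction. For (A2), we may assume that $A\in\mathcal A_m$ and that $B$ is a translate of a member of $\mathcal A_n$ with $n\ge m$. Crossing would give $\sigma(B)\ge r_m\ge r_n$, which is false.

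**Chains.** Write $A<B$ if $A^+\cup B^-=\overline X$. This implies $A^-\subset B^-$ and $B^+\subset A^+$, and it is a strict partial order. For $U,V\subset\overline X$, let $(U|V)$ be the supremum of the lengths of chains $A_1<\dots<A_n$ in $\mathcal A$ with $U\subset A_1^-$ and $V\subset A_n^+$. It is $0$ if there is no such chain. This quantity is symmetric and $G$-invariant. We abbreviate $(\{u\}|\{v,z\})$ to $(u|vz)$.

For $u,v\in G$, an annulus separating $u$ from $v$ has $\sigma\ge\min\{d(u,X),d(v,X)\}>0$. So $(u|v)$ is finite by (A1). We claim that for $u,v,w,z\in G$,
$$(u|vz)+(uz|v)-2\ \le\ (u|v)\ \le\ (u|vz)+(uz|v)+1, \tag{A3}$$
$$(u|vw)\ \ge\ \min\{(u|vz),(u|zw)\}-1. \tag{A4}$$

For the upper bound in (A3), take a chain separating $u$ from $v$. If $z$ lies in every $A_i^+$, there is nothing to prove. Otherwise let $j$ be the first index with $z\notin A_j^+$. Then $z\in A_i^+$ for $i<j$ and $z\in A_i^-$ for $i>j$, which gives the bound.

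For the lower bound, let $A_1<\dots<A_m$ separate $u$ from $\{v,z\}$, and let $B_1<\dots<B_n$ separate $\{u,z\}$ from $v$. We may assume $m,n\ge2$. A point outside $A_{m-1}^+\cup B_2^-$ would lie in $A_m^-\cap B_1^+$. Together with $u,v,z$, it would show that $A_m$ and $B_1$ cross. Hence $A_{m-1}<B_2$, and we get a chain of length $m+n-2$ separating $u$ from $v$.

For (A4), let $m$ be the minimum on the right. Take chains $(A_i)$ and $(B_i)$ of length $m$ separating $u$ from $\{v,z\}$ and from $\{z,w\}$ respectively. If $(u|vw)\le m-2$, then $w\notin A_{m-1}^+$ and $v\notin B_{m-1}^+$. So $w\in A_m^-$ and $v\in B_m^-$, and $A_m$ and $B_m$ cross. This contradicts (A2).

**The metric.** Put $\rho(u,u)=0$ and $\rho(u,v)=(u|v)+1$ for $u\ne v$. By (A3), $\rho$ is a left-invariant metric on $G$, and
$$|\rho(u,v)-(u|vz)-(v|uz)|\le2 .$$
Its Gromov product $(v\cdot z)_u$ therefore differs from $(u|vz)$ by at most $3$. By (A4), $\rho$ is hyperbolic.

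Let $W$ be the injective hull of $(G,\rho)$. The injective hull of a hyperbolic metric space is a geodesic hyperbolic space containing it isometrically, and isometric actions extend to it [L, Propositions 1.3 and 3.7].

**Property (M).** An annulus separating $1$ from $\{u,v\}$ has
$$\sigma\ge\min\big\{d(1,X),\ \max\{d(u,v),d(u,X)\}\big\}.$$
So (A1) gives the forward implication.

For the converse, compactness lets us assume that $u_n$ and $v_n$ both converge to some $x\in X$. Each $\mathcal A_j$ contains an annulus $A$ with $x$ in the open set $A^+$ and with $\overline X\setminus A^-\subset B(x,3r_j)$. Choosing such annuli for rapidly increasing $j$ gives an infinite chain $A_1<A_2<\cdots$ with $1\in A_1^-$, in which every $A_i^+$ is a neighbourhood of $x$. Hence $(1|u_nv_n)\to\infty$. ∎
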